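\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\title{A Bott theorem for direct summands of foliations\\ on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a distribution of rank $r$ on a projective variety with arbitrary singularities. We prove that the distribution or the variety is singular in dimension at least $r-1$ as soon as an ample line bundle has a holomorphic connection along one non-zero direct summand. We deduce Druel's conjectural bound on singular sets for Hermitian flat foliations on any normal projective variety, and a Borel fixed point theorem for spaces of leaves. The latter gives Bondal's conjecture for Poisson Fano manifolds on which the symplectic leaves fixed by a solvable group of symmetries are algebraic.
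\end{abstract}

\tableofcontents

\section{Introduction}

By Bott's vanishing theorem, an ample line bundle on a projective manifold has no holomorphic connection along a non-zero subbundle of the tangent bundle (see \cite{baum_bott}). Applied on the complement of a singular set, this principle forces that set to be large. It is the main tool behind the known cases of the following conjecture. Here $D_{2k}(\tau)$ is the locus where a Poisson structure $\tau$ has rank at most $2k$.

\begin{conj*}[Bondal]
Let $\tau$ be a Poisson structure on a Fano manifold $X$. If $0\le 2k<\dim X$, then $\dim D_{2k}(\tau)\ge 2k+1$.
\end{conj*}

The conjecture was proved in dimension three by Polishchuk \cite{polishchuk}, in dimension four by Gualtieri and Pym \cite{gualtieri_pym}, and in dimension five by Druel, Pereira, Pym and Touzet \cite{dppt}. Motivated by Beauville's generalization of it, Druel proposed a counterpart for foliations, and proved it in codimension at most two (see \cite[Section 7]{druel}).

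\begin{conj*}[Druel]
Let $\sG$ be a foliation of rank $r$ on a complex projective manifold, with $K_\sG\equiv 0$. Then either $\sG$ is regular, or its singular locus has dimension at least $r-1$.
\end{conj*}

An induction on the strata of a Poisson manifold leads to subvarieties whose singularities are not under control. One therefore needs bounds of this kind on arbitrary projective varieties. There, Druel's statement is false in every rank $r\ge2$ (see Example \ref{exmp:cone}). Two substitutes are available. The first applies when an ample line bundle has a connection along the whole foliation (see \cite{polishchuk} and \cite[Lemma 16]{gualtieri_pym}). The second applies when the foliation has an algebraic leaf, or more generally a closed strongly directed positive current (see \cite{esteves_kleiman} and \cite[Section 3]{dppt}).

\medskip

Our main result strengthens the first of these. A connection along a single direct summand, even of rank one, already gives the bound for the full rank. No integrability is assumed.

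\begin{thm}\label{thm:main}
Let $Y$ be a complex projective variety, let $\sL$ be an ample line bundle on $Y$, and let $U\subset Y$ be a smooth dense Zariski open set. Let $\sG=\sA\oplus\sB$ be a holomorphic subbundle of $T_U$ of rank $r$, with $\sA\neq0$. Suppose that $\sL_{|U}$ has a holomorphic connection along $\sA$. Then
$$\dim (Y\setminus U)\ge r-1.$$
\end{thm}

Bott's theorem applied to $\sA$ only gives $\dim(Y\setminus U)\ge \operatorname{rank}\sA-1$.

\medskip

Pereira and Touzet studied regular foliations with vanishing Chern classes on projective manifolds in \cite{pereira_touzet}. Our first application is Druel's bound for Hermitian flat foliations, with no restriction on the singularities of the ambient normal variety. The singular locus $Z(\sG)$ below includes the singular locus of $Y$.

\begin{thm}\label{thm:flat}
Let $Y$ be a normal complex projective variety, and let $\sG\subset T_Y$ be a locally free subsheaf of rank $r\ge1$ defined by a unitary representation of $\pi_1(Y)$. Then either $Y$ is smooth and $\sG$ is a subbundle of $T_Y$, or $\dim Z(\sG)\ge r-1$.
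\end{thm}

Our second application is an analogue of Borel's fixed point theorem for the space of leaves of a foliation. The leaves need not be algebraic.

\begin{thm}\label{thm:borel}
Let $B$ be a connected solvable linear algebraic group acting on a complex projective variety $Y$. Let $U\subset Y$ be a smooth dense $B$-invariant Zariski open set, and let $\sG$ be a regular $B$-invariant foliation of rank $r$ on $U$. If $\dim(Y\setminus U)<r$, then some leaf of $\sG$ is $B$-invariant.
\end{thm}

For $r=0$, this is Borel's theorem for a projective manifold. Finally, we return to Poisson structures.

\begin{thm}\label{thm:bondal}
Let $(X,\tau)$ be a Poisson Fano manifold, and let $B$ be a connected solvable linear algebraic group acting on $X$ by Poisson automorphisms. Suppose that one of the following holds.
\begin{enumerate}
\item Every $B$-invariant symplectic leaf is algebraic.
\item There are at most countably many $B$-invariant symplectic leaves.
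\end{enumerate}
Then Bondal's conjecture holds for $(X,\tau)$.
\end{thm}

When $B$ is trivial, this is a consequence of \cite{dppt}. The new point is that nothing is required of the leaves moved by $B$. These results fall short of Bondal's conjecture in general, which we do not prove.

\medskip

\noindent{\bf Outline of the paper.}
Section 2 fixes the terminology. Theorem \ref{thm:main} is proved in Section 3. Section 4 contains the proof of Theorem \ref{thm:flat} and the example mentioned above. We prove Theorem \ref{thm:borel} in Section 5, and Theorem \ref{thm:bondal} in Section 6.

\medskip

\noindent{\bf Notation and conventions.}
The ground field is $\mathbb{C}$, and varieties are reduced and irreducible. The dimension of an algebraic set is the largest dimension of a component, with $\dim\emptyset=-\infty$. The sheaf of derivations of $\sO_Y$ is denoted by $T_Y$.

\section{Foliations}

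We collect here the definitions and the elementary facts used later.

\begin{say}[Foliations]
Let $Y$ be a normal variety and let $\sG\subset T_Y$ be a coherent subsheaf. Its \emph{singular locus} $Z(\sG)$ is the set of points where $Y$ is singular or $\sG$ is not a subbundle of $T_Y$.

A \emph{regular foliation} on a smooth variety $U$ is an algebraic subbundle $\sG\subset T_U$ which is closed under the Lie bracket. Its canonical bundle is $K_\sG=\det\sG^*$. A leaf is \emph{algebraic} if it has the same dimension as its Zariski closure. A subset of $U$ is \emph{$\sG$-invariant} if it is a union of leaves.

A closed algebraic subset is $\sG$-invariant exactly when it is preserved by the flows of local sections of $\sG$. Its irreducible components and its singular locus are then $\sG$-invariant too.
\end{say}

\begin{say}[Partial connections]\label{say:connection}
Let $U$ be a complex manifold, let $\sA\subset T_U$ be a holomorphic subbundle, and let $\sL$ be a line bundle. A \emph{holomorphic connection on $\sL$ along $\sA$} is a $\mathbb{C}$-linear map $D\colon\sL\to\sA^*\otimes\sL$ with $D(ge)=dg_{|\sA}\otimes e+gDe$.

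Fix a smooth Hermitian metric on $\sL$. For a local holomorphic frame $e$, write $|e|^2=\exp(-\varphi)$. Replacing $e$ by $ge$ replaces $\partial\varphi$ by $\partial\varphi-d\log g$. If $De=a\otimes e$, it replaces $a$ by $a+d\log g_{|\sA}$. Hence
$$\mu:=\partial\varphi_{|\sA}+a$$
is a global smooth section of $\sA^*$. For every local holomorphic section $v$ of $\sA$, it satisfies
\begin{equation}\label{eq:moment}
\dbar\big(\mu(v)\big)=\dbar\big(v(\varphi)\big).
\end{equation}
Conversely, let $\mu$ be a smooth section of $\sA^*$ satisfying \eqref{eq:moment}. Then $a:=\mu-\partial\varphi_{|\sA}$ is holomorphic and defines a connection along $\sA$.
\end{say}

\begin{lemma}\label{lemma:metric}
Let $Z\subset\mathbb{P}^N$ be a closed algebraic subset, and let $s$ be an integer with $1\le s\le N$ and $\dim Z<s$. Then $\sO_{\mathbb{P}^N}(1)$ has a smooth Hermitian metric whose curvature form $\omega$ satisfies $\omega^s=0$ in a neighborhood of $Z$.
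\end{lemma}

\begin{proof}
Choose homogeneous coordinates such that the linear subspace $\Lambda=\{x_0=\dots=x_{s-1}=0\}$ does not meet $Z$. Let $\chi\colon\mathbb{P}^N\to[0,1]$ be a smooth function equal to $1$ near $Z$ and to $0$ near $\Lambda$. The function
$$\chi\sum_{i=0}^{s-1}|x_i|^2+(1-\chi)\sum_{i=0}^{N}|x_i|^2$$
is positive on $\mathbb{C}^{N+1}\setminus\{0\}$, and defines a metric on $\sO_{\mathbb{P}^N}(1)$. Near $Z$, this metric is pulled back from $\mathbb{P}^{s-1}$ by the projection from $\Lambda$. The claim follows.
\end{proof}

\section{Connections along direct summands}

In this section we prove Theorem \ref{thm:main}. As in Bott's proof of his residue formula \cite{bott} (see also \cite{baum_bott} and \cite{carrell_lieberman}), we write the top power of the curvature as an exact form on $U$. The additional observation is that the holomorphic complement $\sB$ gives a primitive which vanishes wherever the $(r-1)$-st power of the curvature does.

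\begin{prop}\label{prop:primitive}
Let $U$ be a complex manifold of dimension $n$, and let $\sG=\sA\oplus\sB\subset T_U$ be a holomorphic subbundle of rank $r$ with $\sA\ne0$. Let $\sL$ be a Hermitian line bundle with a holomorphic connection along $\sA$, and set $\omega:=\dbar\partial\varphi$ in the notation of \ref{say:connection}. Then there is a smooth $(n,n-1)$-form $\Psi$ on $U$ such that
\begin{enumerate}
\item $\omega^n=d\Psi$, and
\item $\Psi$ vanishes at every point where $\omega^{r-1}$ vanishes.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sG^\perp\subset\sA^\perp\subset\Omega^1_U$ be the annihilators of $\sG$ and $\sA$. The bundle $\sG^\perp$ has rank $n-r$, and $\sA^\perp$ has rank less than $n$.

Choose a smooth bundle map $p\colon T_U\to\sA$ which is the identity on $\sA$ and zero on $\sB$. In a local holomorphic frame $(v_i)$ of $\sA$, write $p=\sum_i\theta_i\otimes v_i$, where the $\theta_i$ are smooth $(1,0)$-forms. The restriction of $\theta_i$ to $\sG$ is holomorphic. Therefore $\theta_i$ is locally the sum of a holomorphic $1$-form and a smooth section of $\sG^\perp$. It follows that $\dbar\theta_i$ is a $(0,1)$-form with values in $\sG^\perp$.

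Let $\mu$ be as in \ref{say:connection}, and put $\mu_i:=\mu(v_i)$. The forms
$$\gamma:=\sum_i\mu_i\,\theta_i\qquad\text{and}\qquad\kappa:=\sum_i\mu_i\,\dbar\theta_i$$
do not depend on the holomorphic frame. Since $\kappa$ takes values in $\sG^\perp$, we have
\begin{equation}\label{eq:kappa}
\kappa^{n-r+1}=0.
\end{equation}

Let $\Pi$ be the smooth endomorphism of $\Omega^1_U$ given by $\Pi(\eta)=\sum_i\eta(v_i)\theta_i$. For $t\in[0,1]$, extend $\mathrm{id}-t\Pi$ to an endomorphism $P_t$ of the algebra of smooth forms which is the identity on functions and on $(0,1)$-forms. Note that $P_t$ acts pointwise.

In local coordinates, $\omega=\sum_l\dbar(\partial\varphi/\partial z_l)\wedge dz_l$. The $v_i$ are holomorphic, so \eqref{eq:moment} gives
$$P_t\omega=\omega-t\sum_i\dbar\big(v_i(\varphi)\big)\wedge\theta_i=\omega-t\sum_i\dbar\mu_i\wedge\theta_i.$$
Hence the $\dbar$-closed $(1,1)$-form $\omega_t:=\omega-t\,\dbar\gamma$ satisfies
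\begin{equation}\label{eq:path}
\omega_t=P_t\omega-t\kappa.
\end{equation}

Both $P_1\omega$ and $\kappa$ are $(0,1)$-forms with values in $\sA^\perp$. Thus $\omega_1^n=0$. On the other hand,
$$\frac{d}{dt}\,\omega_t^n=-n\,\dbar\big(\gamma\wedge\omega_t^{n-1}\big).$$
It follows that $\omega^n=\dbar\Psi$, where
$$\Psi:=n\int_0^1\gamma\wedge\omega_t^{n-1}\,dt.$$
As $\Psi$ has type $(n,n-1)$, we have $\dbar\Psi=d\Psi$. This proves the first assertion.

By \eqref{eq:kappa} and \eqref{eq:path}, and because $P_t$ is multiplicative,
$$\omega_t^{n-1}=\sum_{j=0}^{n-r}\binom{n-1}{j}(-t\kappa)^j\wedge P_t\big(\omega^{n-1-j}\big).$$
Every exponent $n-1-j$ in this sum is at least $r-1$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $n:=\dim Y$ and $Z:=Y\setminus U$, and suppose that $\dim Z<r-1$. A connection along $\sA$ on $\sL$ induces one on each power of $\sL$. We may therefore assume that $Y\subset\mathbb{P}^N$ and $\sL=\sO_Y(1)$.

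If $r\ge2$, choose the metric given by Lemma \ref{lemma:metric} with $s=r-1$. If $r=1$, then $Z$ is empty, and we choose the Fubini--Study metric. In both cases, the form $\Psi$ of Proposition \ref{prop:primitive} has compact support in $U$. By Stokes' theorem, $\int_U\omega^n=0$.

But $\frac{1}{2\pi\sqrt{-1}}\,\omega$ is the restriction of a smooth closed form on $\mathbb{P}^N$ representing the hyperplane class. Hence
$$\int_U\omega^n=(2\pi\sqrt{-1})^n\deg Y\ne0,$$
a contradiction.
\end{proof}

\begin{exmp}\label{exmp:sharp}
The bound is attained in every rank. Let $Y=\mathbb{P}^1\times\mathbb{P}^{r-1}$ and $U=\mathbb{A}^1\times\mathbb{P}^{r-1}$, and let $\sA$ and $\sB$ be the tangent bundles of the two factors. Every algebraic line bundle on $U$ is pulled back from $\mathbb{P}^{r-1}$, and so has a connection along $\sA$. Here $\dim(Y\setminus U)=r-1$.
\end{exmp}

\section{Hermitian flat foliations on singular varieties}

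In this section we prove Theorem \ref{thm:flat}. We first show that a trivial canonical bundle is not a sufficient hypothesis.

\begin{exmp}\label{exmp:cone}
Let $W$ be a projective manifold, and let $\sH$ be a regular foliation of rank $r-1\ge1$ on $W$ with $K_\sH$ ample. One may take $\sH=T_W$ with $K_W$ ample. One may also take the characteristic foliation of a smooth ample divisor $W$ in an abelian variety with a holomorphic symplectic form; in that case $r=2$ and $K_\sH\cong\sO_W(W)$.

Let $\phi\colon U\to W$ be the total space of $K_\sH$, and set $\sG:=\phi^{-1}\sH$. The exact sequence
$$0\to\phi^*K_\sH\to\sG\to\phi^*\sH\to0$$
shows that $K_\sG$ is trivial. In the natural compactification of $U$ as a $\mathbb{P}^1$-bundle, the section at infinity has normal bundle $K_\sH^{-1}$. Contracting it gives the projective cone $Y$ over $(W,K_\sH)$. Thus $Y$ is a normal projective variety, and $\sG$ is a foliation of rank $r$ with trivial canonical class which is regular away from the vertex. For the first choice of $\sH$, the vertex is a singular point of $Y$, because the exceptional divisor $W$ is not uniruled. If $r\ge2$, then $\dim Z(\sG)=0<r-1$.
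\end{exmp}

The proof below combines Theorem \ref{thm:main} with the classical pairing between holomorphic vector fields and holomorphic $1$-forms on a compact K\"ahler manifold (see \cite{lieberman}).

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Set $n:=\dim Y$ and $U:=Y\setminus Z(\sG)$, and suppose that $\dim Z(\sG)<r-1$. Embed $Y$ in $\mathbb{P}^N$, and put $\sL:=\sO_Y(1)$.

Let $f\colon X\to Y$ be a functorial resolution of singularities. It is projective, it is an isomorphism over the smooth locus, and local vector fields on $Y$ lift to $X$ (see \cite[Chapter 3]{kollar} and \cite[Corollary 4.7]{gkk}). We obtain a morphism from the Hermitian flat bundle $\sE:=f^*\sG$ to $T_X$. For a local flat unitary frame $(e_i)$ of $\sE$, let $v_i$ be the image of $e_i$.

Let $\Theta$ be the pull-back to $X$ of the Fubini--Study K\"ahler form. It is closed and semipositive, and it is positive on a dense open set. The contractions $\iota_{v_i}\Theta$ are the components of a $\dbar$-closed $(0,1)$-form with values in $\sE^*$. By Hodge theory with unitary coefficients on the projective manifold $X$, we can write
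\begin{equation}\label{eq:hodge}
\iota_{v_i}\Theta=\sqrt{-1}\,\bar\beta_i+\dbar g_i,
\end{equation}
where $\sum_i\beta_i\otimes e_i\in H^0(X,\Omega^1_X\otimes\sE)$ and the $g_i$ are the components of a smooth section of $\sE^*$.

The formula $\Phi(e_j)=\sum_i\beta_i(v_j)e_i$ defines a holomorphic endomorphism $\Phi$ of $\sE$. Holomorphic sections of a Hermitian flat bundle on a compact complex manifold are parallel. Hence $\sA:=\ker\Phi$ and its orthogonal complement $\sB$ are flat subbundles, and $\sE=\sA\oplus\sB$ holomorphically.

\medskip

We claim that $\sA=0$. Choose the frames so that $e_1,\dots,e_a$ span $\sA$. Contracting the identity $\beta_i\wedge\Theta^n=0$ with $v_i$ gives
$$\beta_i(v_i)\,\Theta^n=n\,\beta_i\wedge\iota_{v_i}\Theta\wedge\Theta^{n-1}.$$
The left-hand side vanishes for $i\le a$. Sum over these indices, which gives a globally defined form, and integrate. By \eqref{eq:hodge} and Stokes' theorem,
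$$\int_X\sum_{i\le a}\sqrt{-1}\,\beta_i\wedge\bar\beta_i\wedge\Theta^{n-1}=0.$$
Therefore $\beta_i=0$ and $\iota_{v_i}\Theta=\dbar g_i$ for $i\le a$. Up to a non-zero constant factor, this is condition \eqref{eq:moment} for the Fubini--Study metric. So $\sL_{|U}$ has a holomorphic connection along $\sA_{|U}$. If $\sA$ were non-zero, Theorem \ref{thm:main} would give $\dim Z(\sG)\ge r-1$. This proves the claim.

\medskip

Let $y\in Y$, and choose a flat unitary frame of $\sG$ near $y$. Let $e$ be a constant linear combination of its members, and suppose that the corresponding vector field on $Y$ vanishes at $y$. Its flow fixes $y$. Hence the flow of its lift $v$ preserves each irreducible component $F$ of $f^{-1}(y)$.

Let $\nu\colon\widehat F\to F$ be a projective resolution. Since $f\circ\nu$ is constant, we have $\nu^*(\iota_{v_i}\Theta)=0$. By \eqref{eq:hodge}, the conjugate of the holomorphic form $\nu^*\beta_i$ is $\dbar$-exact. Thus $\nu^*\beta_i=0$ for all $i$. At a general point of $F$, the vector $v$ is tangent to $F$, and so $\beta_i(v)=0$ there for all $i$. This means that $\Phi(e)=0$, and hence $e=0$.

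It follows that the $r$ vector fields of the frame are linearly independent in the Zariski tangent space at every point of $Y$. Their flows preserve the singular locus of $Y$, which is therefore empty or of dimension at least $r$. Since it is contained in $Z(\sG)$, it is empty. So $Y$ is smooth and $\sG$ is a subbundle of $T_Y$.
\end{proof}

\section{Invariant leaves}

Theorem \ref{thm:borel} is an immediate consequence of the following more precise statement.

\begin{thm}\label{thm:borel2}
In the setting of Theorem \ref{thm:borel}, let $V$ be minimal among the non-empty closed algebraic subsets of $U$ which are invariant under both $B$ and $\sG$. Then every leaf of $\sG$ contained in $V$ is $B$-invariant.
\end{thm}

\begin{proof}
The irreducible components and the singular locus of $V$ are invariant under $B$ and $\sG$. By minimality, $V$ is irreducible and smooth. The foliation $\sG$ restricts to a regular foliation of rank $r$ on $V$.

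Let $Y'$ be the normalization of the closure of $V$ in $Y$. The group $B$ acts on $Y'$, and $\dim(Y'\setminus V)<r$. Since $Y'$ is normal and $B$ is connected and linear, some ample line bundle $\sL$ on $Y'$ is $B$-linearized (see \cite[Corollary 1.6]{git}).

Let $\mathfrak{b}$ be the Lie algebra of $B$. By Lie's theorem, there is a chain of ideals
$$0=\mathfrak{b}_0\subset\mathfrak{b}_1\subset\dots\subset\mathfrak{b}_m=\mathfrak{b}$$
with $\dim\mathfrak{b}_i=i$. Suppose that some vector field coming from $\mathfrak{b}$ is not tangent to $\sG$ along $V$. Let $i$ be the smallest index such that $\mathfrak{b}_i$ contains such a vector field $v$. Let $T\subsetneq V$ be the closed set of points where $v$ is tangent to $\sG$.

By the choice of $i$, the set $T$ is also the locus where all of $\mathfrak{b}_i$ is tangent to $\sG$. Since $\mathfrak{b}_i$ is an ideal, $T$ is $B$-invariant. Since $[v,\sG]\subset\sG$, the image of $v$ in $T_V/\sG_{|V}$ is flat for the Bott connection. Its zero set $T$ is therefore a union of leaves. By minimality, $T$ is empty.

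Thus $\sO_V\,v\oplus\sG_{|V}$ is a subbundle of $T_V$ of rank $r+1$. Differentiating the linearization gives a holomorphic connection on $\sL_{|V}$ along $\sO_V\,v$. Theorem \ref{thm:main} then gives $\dim(Y'\setminus V)\ge r$, a contradiction.

Hence every $B$-orbit in $V$ is tangent to $\sG$. As $B$ is connected, each of these orbits lies in a leaf. The theorem follows.
\end{proof}

The inequality $\dim(Y\setminus U)<r$ cannot be weakened. Indeed, the additive group acts on $\mathbb{A}^1\times\mathbb{P}^r\subset\mathbb{P}^1\times\mathbb{P}^r$ by translations and preserves no fiber of the first projection.

\section{Poisson manifolds -- Bondal's conjecture}

\begin{say}[Poisson subvarieties]
Let $(X,\tau)$ be a smooth algebraic Poisson variety. A closed algebraic subset is \emph{Poisson} if it is preserved by local Hamiltonian flows, or equivalently if it is a union of symplectic leaves. The Zariski closure of a symplectic leaf is Poisson. If $V$ is Poisson, then so are its irreducible components, its singular locus, and the sets $V\cap D_{2j}(\tau)$.
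\end{say}

We will use the following result of Druel, Pereira, Pym and Touzet (see \cite[Sections 1 and 4.2]{dppt}), which builds on \cite{esteves_kleiman}.

\begin{thm*}[Druel--Pereira--Pym--Touzet]
Let $(X,\tau)$ be a compact K\"ahler Poisson manifold. Let $Z\subset Y\subset X$ be closed analytic subsets such that $Y$ is irreducible, $Y\setminus Z$ is a symplectic leaf, and $Z$ has codimension at least $2$ in $Y$. Then $H^{\dim Y}(X,\sO_X)\ne0$.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{thm:bondal}]
Suppose that $\dim D_{2k}(\tau)\le 2k$ for some $k$ with $0\le2k<\dim X$. Then $X^\circ:=X\setminus D_{2k}(\tau)$ is non-empty. Let $U$ be a minimal non-empty closed $B$-invariant Poisson subset of $X^\circ$.

By minimality, $U$ is smooth and irreducible, and $\tau$ has constant rank $r\ge2k+2$ on it. Let $\sG$ be the symplectic foliation of $U$, and let $Y$ be the closure of $U$ in $X$. Then $Y\setminus U\subset D_{2k}(\tau)$, so that
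$$\dim(Y\setminus U)\le r-2.$$
By Theorem \ref{thm:borel2}, applied with $V=U$, every leaf of $\sG$ is $B$-invariant.

We claim that $\dim U=r$. In case 1, any leaf of $\sG$ is algebraic. Its Zariski closure in $U$ is a $B$-invariant Poisson subset of dimension $r$, and equals $U$ by minimality. In case 2, $U$ is a countable union of leaves of dimension $r$, and the claim follows again.

Thus $U$ is a single symplectic leaf, and $Y\setminus U$ has codimension at least $2$ in $Y$. The theorem quoted above gives $H^r(X,\sO_X)\neq0$. Since $X$ is Fano and $r>0$, this contradicts the Kodaira vanishing theorem.
\end{proof}

\end{document}
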